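\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title[Solitons on smoothable $\mathbb{Q}$-Fano varieties]{A short proof of the existence of K\"ahler-Ricci solitons on smoothable $\mathbb{Q}$-Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yan Li's theorem that a smoothable K-stable $\mathbb{Q}$-Fano variety carries a K\"ahler-Ricci soliton. Aubin's path is run only on the smooth fibers, and it is stopped when the associated projective embedding has moved a prescribed distance. One limit and one application of Luna's slice argument then finish the proof.
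\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}

By the work of Chen-Donaldson-Sun \cite{CDS} and Tian \cite{T15}, K-stability decides whether a Fano manifold is K\"ahler-Einstein. Datar-Sz\'ekelyhidi \cite{DS} obtained this from Aubin's continuity method, together with the analogue for K\"ahler-Ricci solitons. For singular varieties, Berman-Witt Nystr\"om \cite{BN14} showed that a soliton forces K-stability. The converse for smoothable varieties is due to Spotti-Sun-Yao \cite{SSY} and Li-Wang-Xu \cite{LWX} in the Einstein case, and to Yan Li \cite{Li} for solitons. The purpose of this article is to give a simpler proof of the theorem of \cite{Li}.

We first fix the terminology. A normal projective variety is $\mathbb{Q}$-Fano if it is log terminal and its anticanonical divisor is ample. A $\mathbb{Q}$-Gorenstein smoothing of an $n$-dimensional $\mathbb{Q}$-Fano variety $M_0$ is a flat projective family $\pi:\mathcal{M}\to\Delta$ over a disk, with central fiber $M_0$ and smooth fibers $M_t$ for $t\in\Delta^*=\Delta\setminus\{0\}$, such that $K^{-1}_{\mathcal{M}/\Delta}$ is $\mathbb{Q}$-Cartier and relatively ample. Let $\mathcal{V}$ be a holomorphic vector field on $\mathcal{M}$ tangent to the fibers. We call it reductive if the flow of $\mathrm{Im}\,\mathcal{V}$ generates a compact torus $T$. We put $V_0=\mathcal{V}|_{M_0}$, and we write $V$ for any vector field induced by $\mathcal{V}$.

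Embed $M_0$ in $\CP^N$ by a basis of $T$-weight vectors of $H^0(M_0,K_{M_0}^{-k})$, for any $k$ such that $K_{M_0}^{-k}$ is very ample. A \emph{special degeneration} of $(M_0,V_0)$ is a one-parameter subgroup $\rho(\tau)=\tau^{\xi}$ of $GL(N+1,\mathbb{C})$, commuting with $T$, whose flat limit $Y=\lim_{\tau\to0}\rho(\tau)M_0$ is $\mathbb{Q}$-Fano. Choose a Hermitian norm invariant under $T$ and $\rho(S^1)$, and let $e^{-\phi}$ be the resulting Fubini-Study metric on $K_Y^{-1}$. In the notation of section 2, the Futaki invariant is
\begin{equation}\label{fut}
\Fut_V(\rho)=\frac{\int_Y h_\xi\, e^{\theta_\phi}\omega_\phi^n}{\int_Y\omega_\phi^n},
\qquad h_\xi=\frac{\langle \xi z,z\rangle}{k|z|^2}+c_\xi ,
\end{equation}
where the constant $c_\xi$ is determined by $\int_Y h_\xi e^{-\phi}=0$.

\begin{definition}[\cite{DS,Li}]
The pair $(M_0,V_0)$ is K-stable if every special degeneration has $\Fut_V(\rho)\geq0$, and $\Fut_V(\rho)=0$ implies $(Y,V)\cong(M_0,V_0)$.
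\end{definition}

This condition is often called K-polystability. It places no restriction on the dimension of the automorphism group.

\begin{theorem}[{\cite[Theorem 1.1]{Li}}]\label{main}
Suppose that the $\mathbb{Q}$-Fano variety $M_0$ has a $\mathbb{Q}$-Gorenstein smoothing $\pi:\mathcal{M}\to\Delta$ carrying a reductive holomorphic vector field $\mathcal{V}$ tangent to the fibers. If $(M_0,V_0)$ is K-stable, then there is a K\"ahler-Ricci soliton on $(M_0,V_0)$.
\end{theorem}

Here is the plan of the proof. On each smooth fiber we follow the path
$$
\Ric(\omega)-L_V\omega=\lambda\omega+(1-\lambda)\omega_t ,
$$
where $\omega_t$ is a Fubini-Study form. (Our $\lambda$ is the number $r(\lambda)$ of \cite{Li}.) Section 2 recalls the facts we need about this equation. Section 3 bounds its solutions, uniformly in $t$, for small $\lambda$.

In section 4 we attach to each solution the matrix $g_{t,\lambda}$ which makes the coordinates $L^2$-orthonormal. Any limit $(Y,[A])$ of pairs $(g_{t,\lambda}M_t,[g_{t,\lambda}^{-1}])$ consists of a $\mathbb{Q}$-Fano variety and a matrix up to scale, and $Y$ carries a soliton twisted by $\frac1k\log|Az|^2$.

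Section 5 contains the two observations which make the proof short. First, given $R$, take $t$ so small that $gM_t$ is close to $gM_0$ for all $g$ with $\|g\|\|g^{-1}\|\leq R$, and stop the path when $g_{t,\lambda}$ reaches this size. As $R\to\infty$, the limit lies in the orbit closure of $M_0$ itself, although no equation has been solved on $M_0$. Second, the matrix $A$ records the twisting current exactly, so Luna's slice argument applies directly to the point $(Y,[A])$. It gives a special degeneration of $M_0$ to $Y$, whose Futaki invariant is negative unless $\lambda\to1$. In the remaining case $Y$ is a soliton, and K-stability gives $Y\cong M_0$.

We close with some remarks on earlier work. The proof in \cite{Li} runs the continuity method on $M_0$. It needs a variational existence theory on $M_0$, a homogeneous Monge-Amp\`ere equation on $\mathcal{M}$, subharmonicity of the Ding functional over $\Delta$, the identification of Gromov-Hausdorff limits with metrics on $M_0$, and semicontinuity of the maximal existence time. Through \cite{DS} it also needs an approximation of the twisting current by hyperplane sections. None of these steps occurs here.

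Theorem \ref{main} is now known without smoothability, by Han-Li \cite{HL} together with Blum-Liu-Xu-Zhuang \cite{BLXZ}. That proof rests on non-Archimedean pluripotential theory, the minimal model program, boundedness of complements and the finite generation theory of \cite{LXZ}, none of which we use. Guo-Song-Sturm \cite{GSS} have recently suggested a geometric route to the singular K\"ahler-Einstein case, based on estimates on the singular variety itself.

Our two substantial inputs are the partial $C^0$-estimate for \emph{smooth} manifolds (Theorem \ref{LS}) and the Matsushima and Futaki type obstructions that follow from Berndtsson's convexity theorem (Theorem \ref{obstruction}). Both have counterparts in \cite{Li}, and neither has a stability hypothesis. We do not assume the Yau-Tian-Donaldson theorem for manifolds.

Several ideas are borrowed. The use of Luna's theorem comes from \cite{Do,CDS}, and the identity in Lemma \ref{slope} is a form of the formula for the twisted Futaki invariant in \cite{DS}. The auxiliary metric in Proposition \ref{partial} is K.~Zhang's device \cite{Zh}, and our passage to the limit is modelled on Wang-Zhu \cite{WZ}. The computation in Lemma \ref{alpha} follows \cite{DGG}. Intermediate value arguments related to our stopping rule appear in \cite{SSY,LWX,Li}, and twisting forms are treated as maps in \cite{DR}.

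\section{Preliminaries}

Let $Y$ be a $\mathbb{Q}$-Fano variety with a reductive vector field $V$. A metric $e^{-\phi}$ on $K_Y^{-1}$ is also a volume form on $Y_{\reg}$, and its curvature is $\omega_\phi=\ddb\phi$. Put $a=\int_Y\omega_\phi^n$. If $\phi$ is smooth and $T$-invariant with $\omega_\phi>0$, define the real function $\theta_\phi$ by
$$
\iota_V\omega_\phi=\sqrt{-1}\bar\partial\theta_\phi,\qquad \int_Ye^{\theta_\phi}\omega_\phi^n=a .
$$
Then $\theta_{\phi+u}=\theta_\phi+V(u)$. The measure $e^{\theta_\phi}\omega_\phi^n$ is extended in \cite{BN14} to bounded $T$-invariant psh metrics. It is comparable to $\omega_\phi^n$, so it does not charge proper analytic subsets, and it is given by the classical formula where $\phi$ is smooth.

Let $\psi$ be a $T$-invariant psh metric on $K_Y^{-1}$, possibly singular. A \emph{twisted K\"ahler-Ricci soliton} on $(Y,(1-\lambda)\psi,V)$ is a continuous $T$-invariant psh metric $\phi$ such that
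\begin{equation}\label{sol}
e^{\theta_\phi}\omega_\phi^n=c\,e^{-\lambda\phi-(1-\lambda)\psi}
\end{equation}
for a constant $c>0$. For $\lambda=1$ it is a K\"ahler-Ricci soliton. For smooth data, (\ref{sol}) says that $\Ric(\omega_\phi)-L_V\omega_\phi=\lambda\omega_\phi+(1-\lambda)\omega_\psi$. The twisted Ding functional is
$$
F(\phi)=-\lambda E_V(\phi)-\log\int_Ye^{-\lambda\phi-(1-\lambda)\psi},
$$
where $E_V$ is defined up to a constant by $\frac{d}{ds}E_V(\phi_s)=\frac1a\int_Y\dot\phi_s\,e^{\theta_{\phi_s}}\omega_{\phi_s}^n$.

We quote three theorems. The first is the classical part of the continuity method.

\begin{theorem}[Zhu \cite{Zhu00}, Tian-Zhu \cite{TZ00}]\label{path}
Let $Y$ and $\psi$ be smooth, with $\omega_\psi>0$. There are $\lambda_*\in(0,1]$ and a continuous path of smooth solutions $\phi_\lambda$ of (\ref{sol}), $0\leq\lambda<\lambda_*$, such that either $\lambda_*=1$ or $\osc(\phi_\lambda-\psi)$ is unbounded as $\lambda\to\lambda_*$.
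\end{theorem}

The second rests on \cite{Ber,BBEGZ,BN14}.

\begin{theorem}[{\cite[Propositions 5, 7 and section 6]{DS}}]\label{obstruction}
Suppose that $(Y,(1-\lambda)\psi,V)$ has a twisted K\"ahler-Ricci soliton, where $0<\lambda\leq1$. Then:
\begin{enumerate}
\item the connected group of automorphisms with Lie algebra
$$
\mathfrak{a}=\{w\in H^0(Y,TY):[w,V]=0,\ (1-\lambda)\iota_w\omega_\psi=0\}
$$
is reductive;
\item $F$ is bounded below on continuous $T$-invariant psh metrics.
\end{enumerate}
\end{theorem}

The third is the partial $C^0$-estimate of Liu-Sz\'ekelyhidi, which extends that of Donaldson-Sun \cite{DoS}.

\begin{theorem}[{\cite[Theorems 1.1, 1.2]{LS}}]\label{LS}
Given $n$, $m$ and $D$, there are a multiple $k$ of $m$ and a constant $C$ with the following property. Let $(M,\omega_\phi)$ be an $n$-dimensional Fano manifold with $\Ric(\omega_\phi)\geq0$ and diameter at most $D$. Then any basis $(s_j)$ of $H^0(M,K_M^{-k})$ which is orthonormal for $\int|s|^2e^{-k\phi}\omega_\phi^n$ embeds $M$, and
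$$
C^{-1}\leq\sum|s_j|^2e^{-k\phi}\leq C .
$$
Every limit, in the Hilbert scheme, of manifolds embedded in this way is a normal variety.
\end{theorem}

This is the formulation in \cite[Theorems 2.2, 2.3]{WZ}, applied to the polarization $K_M^{-m}$. The limit is taken there as a cycle. Being reduced and normal, it is also the flat limit, by \cite[III.9.11]{Ha}.

We now return to $\mathcal{M}$. We shrink $\Delta$ freely, and assume that the family extends past $\overline\Delta$. Fix $m$ such that $K^{-m}_{\mathcal{M}/\Delta}$ is a relatively very ample line bundle, and let $k$ be a multiple of $m$. By Kawamata-Viehweg vanishing, $\pi_*K^{-k}_{\mathcal{M}/\Delta}$ is a vector bundle with fibers $H^0(M_t,K_{M_t}^{-k})$. A frame $z=(z_0,\dots,z_N)$ of $T$-weight vectors embeds $\mathcal{M}$ in $\CP^N\times\Delta$. Then $T$ acts by diagonal unitary matrices, and $V$ is a fixed vector field on $\CP^N$. On $M_t$ we put
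$$
\psi_t=\tfrac1k\log|z|^2,\qquad \omega_t=\omega_{\psi_t}.
$$
For $t\neq0$, let $\phi_{t,\lambda}$, $0\leq\lambda<\lambda_t$, be the path of Theorem \ref{path} for $(M_t,\psi_t)$. The integer $k$ will be fixed in section 4.

There is a constant $\Theta$, independent of $t\neq 0$ and $k$, such that
\begin{equation}\label{theta}
|\theta_\phi|\leq\Theta
\end{equation}
for every $T$-invariant K\"ahler metric $\omega_\phi$ on $M_t$. Indeed, $V$ vanishes at the extrema of $\theta_\phi$, so the extreme values do not depend on $\phi$. For the Fubini-Study metric with $k=m$, the oscillation of $\theta_\phi$ is at most that of a fixed function on projective space. Finally, $\theta_\phi$ vanishes somewhere because of its normalization.

\section{$L^\infty$-bound on the potentials for small $\lambda$}

Let $\nu_t$ be the probability measure on $M_t$ proportional to $e^{-\psi_t}$.

\begin{lemma}\label{alpha}
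There is $\alpha\in(0,1)$, independent of $k$, such that
$$
\int_{M_t}e^{-\alpha u}d\nu_t\leq C_k
$$
for all $t\in\Delta^*$ and all $u\in\PSH(M_t,\omega_t)$ with $\sup u=0$.
\end{lemma}

\begin{proof}
Changing $k$ changes $\psi_t$ by a uniformly bounded function, so it is enough to treat one $k$. With $\omega_t^n$ in place of $\nu_t$, the inequality holds in any projective family with reduced irreducible fibers \cite[Proposition B and section 3]{DGG}; see also \cite[Theorem 2.3]{PT}. Write $e^{-\psi_t}=f\omega_t^n$. By H\"older's inequality, it suffices to show that $f\geq C^{-1}$ and that $\int_{M_t}f^\delta e^{-\psi_t}\leq C$ for some $\delta>0$.

Let $\mathfrak{j}$ be the ideal defined by the image of $(\Omega^n_{\mathcal{M}/\Delta})^{\otimes m}\to K^m_{\mathcal{M}/\Delta}$. Its zero set lies in the singular set of $M_0$. Locally $f^{-m}$ is comparable to $\sum|P_l|^2$, where the $P_l$ generate $\mathfrak{j}$. In particular $f\geq C^{-1}$.

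Since $M_0$ is log terminal, the pair $(\mathcal{M},M_0)$ is purely log terminal by inversion of adjunction \cite[Theorem 5.50]{KM}. Take a log resolution of $(\mathcal{M},M_0)$ and $\mathfrak{j}$ which is an isomorphism over $\Delta^*$. Cover its central fiber by finitely many coordinate polydisks on which $t=\prod_{j=0}^nx_j^{b_j}$. On each of them,
$$
f^\delta e^{-\psi_t}\wedge\frac{|dt|^2}{|t|^2}\leq C\prod_{j=0}^n|x_j|^{2c_j}\frac{|dx_j|^2}{|x_j|^2},
$$
where $c_j$ is the log discrepancy of $\{x_j=0\}$ for $(\mathcal{M},M_0)$, minus $\frac{\delta}{m}\mathrm{ord}_{x_j}\mathfrak{j}$. For small $\delta$ we have $c_j>0$, except that $c_j=0$ on the strict transform of $M_0$. So we may number the coordinates so that $b_0>0$, $c_0\geq0$ and $c_1,\dots,c_n>0$. Since $dt/t=\sum b_jdx_j/x_j$, on $M_t$ we get
$$
f^\delta e^{-\psi_t}\leq C\prod_{j=1}^n|x_j|^{2c_j-2}|dx_j|^2 .
$$
The right side is integrable, and the projection of $M_t$ to $(x_1,\dots,x_n)$ is at most $b_0$-to-one. This gives the bound.
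\end{proof}

Put $\ul=\alpha/2$. This number does not depend on $k$.

\begin{proposition}\label{start}
For all $t\in\Delta^*$ we have $\lambda_t>\ul$ and $\osc(\phi_{t,\ul}-\psi_t)\leq C_k$.
\end{proposition}

\begin{proof}
Let $\lambda\leq\ul$ and $\lambda<\lambda_t$, and normalize $u=\phi_{t,\lambda}-\psi_t$ by $\sup u=0$. As $\int e^{-\lambda u}d\nu_t\geq1$, (\ref{sol}) and (\ref{theta}) give
$$
a^{-1}(\omega_t+\ddb u)^n\leq e^{\Theta}e^{-\alpha u/2}\nu_t .
$$
By Lemma \ref{alpha}, the density is bounded in $L^2(\nu_t)$. Ko{\l}odziej's estimate, in the form of \cite[Theorem A]{DGG}, bounds $\osc u$ in terms of only $n$, this $L^2$-norm and the two constants of Lemma \ref{alpha}. Now apply Theorem \ref{path}.
\end{proof}

\section{Convergence of twisted K\"ahler-Ricci solitons}

\subsection{The partial $C^0$-estimate}

\begin{proposition}\label{partial}
There are a multiple $k$ of $m$ and a constant $C$ such that the conclusions of Theorem \ref{LS} hold for all smooth solutions $\phi$ of (\ref{sol}) on the fibers $M_t$, $t\neq0$. Here $\lambda\in[\ul,1]$, and $\psi$ is any smooth $T$-invariant metric with $\omega_\psi\geq0$.
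\end{proposition}

\begin{proof}
The metric $\omega_\phi$ has Bakry-\'Emery Ricci curvature at least $\ul$, with a potential bounded by (\ref{theta}). Hence its diameter is bounded \cite[Theorem 1.4]{WW}. Its volume is fixed, so it satisfies a uniform Sobolev inequality $\|v-\bar v\|_{L^p}\leq C\|\nabla v\|_{L^2}$ for some $p>2$, where $\bar v$ is the mean of $v$; see \cite[Lemma 3.2]{MW} or \cite[Theorem 2.3]{SWZ}.

By Yau's theorem there is $\phi'$ with
$$
\omega_{\phi'}^n=e^{\theta_\phi}\omega_\phi^n,\qquad\sup(\phi'-\phi)=0 .
$$
Yau's $C^0$-estimate by Moser iteration uses only the Sobolev inequality and (\ref{theta}), so $|\phi'-\phi|\leq C$. By (\ref{sol}),
$$
\Ric(\omega_{\phi'})=\lambda\omega_\phi+(1-\lambda)\omega_\psi\geq0 .
$$
The volume form $\mu=e^{-\lambda(\phi'-\phi)}\omega_{\phi'}^n$ has Ricci form $\lambda\omega_{\phi'}+(1-\lambda)\omega_\psi\geq\ul\,\omega_{\phi'}$. The Bochner-Kodaira formula therefore gives Futaki's weighted Poincar\'e inequality
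$$
\ul\int|v|^2d\mu\leq\int|\bar\partial v|^2_{\omega_{\phi'}}d\mu\qquad\text{whenever }\int v\,d\mu=0 .
$$
As $\mu$ is uniformly comparable to $\omega_{\phi'}^n$, the first eigenvalue of $\omega_{\phi'}$ is bounded below. When $\Ric\geq0$, this eigenvalue is at most $C(n)\,\mathrm{diam}^{-2}$ by \cite{Ch}. So the diameter of $\omega_{\phi'}$ is bounded, and Theorem \ref{LS} applies to $\phi'$.

The pointwise norms and the $L^2$-norms defined by $\phi$ and $\phi'$ are uniformly equivalent. Their orthonormal bases thus differ by matrices in a fixed compact subset of $GL(N+1,\mathbb{C})$, and the conclusions pass from $\phi'$ to $\phi$.
\end{proof}

We fix this $k$ from now on, and use it to define $\psi_t$ and $\phi_{t,\lambda}$. There is no circularity, because $k$ depends only on $n,m,a,\Theta$ and $\ul$. For $\phi=\phi_{t,\lambda}$ with $\lambda\geq\ul$, and $s\in H^0(M_t,K_{M_t}^{-k})$, the proposition gives
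\begin{equation}\label{norms}
a^{-1}\|s\|^2_{L^2}\leq\sup_{M_t}|s|^2e^{-k\phi}\leq C\|s\|^2_{L^2}.
\end{equation}

Let $G\subset GL(N+1,\mathbb{C})$ be the centralizer of $T$, and put $\kappa(g)=\|g\|\|g^{-1}\|$, with operator norms. Let $g_{t,\lambda}$ be the inverse square root of the Gram matrix of $z_0,\dots,z_N$ for the $L^2$-norm of $\phi_{t,\lambda}$. Then $g_{t,\lambda}z$ is an orthonormal basis. The matrix $g_{t,\lambda}$ is continuous in $\lambda$, and it lies in $G$ because the norm is $T$-invariant.

\begin{lemma}\label{kappa}
\begin{enumerate}
\item There is $R_0$ such that $\kappa(g_{t,\ul})\leq R_0$ for all $t\in\Delta^*$.
\item If, for a given $t$, $\kappa(g_{t,\lambda})$ is bounded on $[\ul,\lambda_t)$, then $\lambda_t=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Normalize $\sup(\phi_{t,\ul}-\psi_t)=0$. By Proposition \ref{start} and (\ref{norms}), the $L^2$-norm of a linear form $\ell$ is uniformly comparable to $\sup_{M_t}|\ell(z)|/|z|$. This is uniformly comparable to the Euclidean norm of $\ell$ by compactness, since no fiber over $\overline\Delta$ lies in a hyperplane.

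(2) Proposition \ref{partial} says that $|\phi_{t,\lambda}-\frac1k\log|g_{t,\lambda}z|^2|\leq C$. Hence $\osc(\phi_{t,\lambda}-\psi_t)\leq 2C+\frac2k\log\kappa(g_{t,\lambda})$, and Theorem \ref{path} applies.
\end{proof}

\subsection{The limit equation}

Take any $t_i\in\Delta^*$ and $\lambda_i\in[\ul,\lambda_{t_i})$, and put
$$
g_i=g_{t_i,\lambda_i},\qquad X_i=g_iM_{t_i},\qquad A_i=g_i^{-1}/\|g_i^{-1}\| .
$$
After passing to a subsequence, $\lambda_i\to\lambda\in[\ul,1]$, $A_i\to A\neq0$, and $X_i\to Y$ in the Hilbert scheme $\Hilb$. The limit $Y$ is $T$-invariant, and $A$ commutes with $T$.

\begin{theorem}\label{limit}
The limit $Y$ is a $\mathbb{Q}$-Fano variety, embedded by a basis $z$ of $H^0(Y,K_Y^{-k})$. With $\psi_A=\frac1k\log|Az|^2$, the triple $(Y,(1-\lambda)\psi_A,V)$ has a twisted K\"ahler-Ricci soliton. If $\lambda=1$, it is smooth on $Y_{\reg}$.
\end{theorem}

\begin{proof}
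By Proposition \ref{partial}, $Y$ is a normal variety. Let $\hat\omega=\frac1k\omega_{FS}$. The same proposition shows that, on $X_i$, the curvature of $\phi_i=\phi_{t_i,\lambda_i}$ is
$$
\omega_i=\hat\omega+\ddb u_i,\qquad|u_i|\leq C .
$$
By (\ref{theta}), $|V(u_i)|\leq2\Theta$. By (\ref{norms}), every linear form $\ell$ of norm one has $\sup_{X_i}|\ell(z)|/|z|\geq C^{-1}$. So $Y$ lies in no hyperplane, and in particular $Az\not\equiv0$ on $Y$.

Put $q_i=(|A_iz|/|z|)^{2/k}\leq1$. In the new coordinates $\psi_{t_i}$ is $\frac1k\log|A_iz|^2$ up to a constant, so (\ref{sol}) becomes
\begin{equation}\label{eqi}
e^{\theta_{\phi_i}}\omega_i^n=e^{-\lambda_iu_i}\,q_i^{\lambda_i-1}\,|\sigma_i|^{2/k}.
\end{equation}
Here $\sigma_i$ is a suitably scaled trivializing section of $K_{X_i}^k\otimes\mathcal{O}(1)$, and $|\sigma_i|^{2/k}$ is the volume form obtained from the Fubini-Study norm on $\mathcal{O}(1)$.

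\smallskip
\emph{Step 1: $\omega_i\geq C^{-1}\hat\omega$.} Let $S=\tr_{\omega_i}\hat\omega$, and take Laplacians and inner products with respect to $\omega_i$. Since $\Ric(\omega_i)\geq L_V\omega_i$, the Chern-Lu inequality for the inclusion $X_i\to\CP^N$ gives
$$
\triangle\log S\geq S^{-1}\langle L_V\omega_i,\hat\omega\rangle-BS ,
$$
where $B$ bounds the bisectional curvature of $(\CP^N,\hat\omega)$. Also $V(S)=\tr_{\omega_i}L_V\hat\omega-\langle L_V\omega_i,\hat\omega\rangle$, and $L_V\hat\omega\geq-C\hat\omega$ on $\CP^N$. Thus $(\triangle+V)\log S\geq-BS-C$. Since $(\triangle+V)u_i=n-S+V(u_i)$, we obtain
$$
(\triangle+V)\big(\log S-(B+1)u_i\big)\geq S-C .
$$
On $T$-invariant functions $V$ acts as a real vector field. The maximum principle and the bound on $u_i$ now give $S\leq C$.

\smallskip
\emph{Step 2: $Y$ is $\mathbb{Q}$-Fano.} By (\ref{eqi}) and Step 1,
\begin{equation}\label{sigma}
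C^{-1}q_i\,\hat\omega^n\leq|\sigma_i|^{2/k}\leq C\omega_i^n .
\end{equation}
Near a point of $Y_{\reg}$, flatness shows that the $X_i$ are holomorphic graphs converging smoothly to $Y$. In these charts the $\sigma_i$ are nowhere vanishing holomorphic functions. They are bounded in $L^{2/k}$ by (\ref{sigma}), hence locally bounded. So a subsequence converges on $Y_{\reg}$ to a section $\sigma$ of $K_Y^k\otimes\mathcal{O}(1)$.

By the lower bound in (\ref{sigma}), $\sigma$ vanishes on no open set. By Hurwitz's theorem it vanishes nowhere. As $Y$ is normal, $K_Y^{-k}\cong\mathcal{O}_Y(1)$. Fatou's lemma gives $\int_Y|\sigma|^{2/k}<\infty$, which means that $Y$ is log terminal \cite[Lemma 3.2]{BBEGZ}. Vanishing and flatness give $h^0(Y,\mathcal{O}(1))=N+1$, so the coordinates form a basis.

\smallskip
\emph{Step 3: the soliton.} Let $Y^\circ=Y_{\reg}\setminus\{Az=0\}$. Over a compact subset of $Y^\circ$, (\ref{eqi}) gives $\omega_i^n\leq C\hat\omega^n$, so $C^{-1}\hat\omega\leq\omega_i\leq C\hat\omega$ by Step 1. Hence $u_i$ is locally bounded in $C^{1,\gamma}$. Then $\theta_{\phi_i}$, and by (\ref{eqi}) also $\log(\omega_i^n/\hat\omega^n)$, is locally bounded in $C^\gamma$. A solution of a complex Monge-Amp\`ere equation with bounded Laplacian and positive H\"older density satisfies interior $C^{2,\gamma'}$-estimates \cite{W}. Schauder theory then bounds all derivatives.

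So a subsequence of $u_i$ converges smoothly on $Y^\circ$ to a bounded $T$-invariant function $u$. By normality, $u$ extends to a bounded $\hat\omega$-psh function on $Y$. By (\ref{eqi}), the metric $e^{-\phi}=e^{-u}|\sigma|^{2/k}$ solves (\ref{sol}) on $Y^\circ$ with $\psi=\psi_A$. It solves (\ref{sol}) on $Y$, since neither side charges $Y\setminus Y^\circ$.

It remains to check regularity. On a log resolution of $Y$ and of the ideal generated by the entries of $Az$, the density of $\omega_\phi^n$ is locally comparable to a product $\prod|x_j|^{2d_j}$. It is integrable, so all $d_j>-1$, and it lies in $L^p$ for some $p>1$. A bounded $\hat\omega$-psh function on a normal projective variety with such a Monge-Amp\`ere measure is continuous, by \cite[Theorem A]{EGZ} and \cite[Corollary C]{CGZ}. Finally, if $\lambda=1$, then Step 1 and (\ref{sol}) bound the Laplacian of $u$ locally on all of $Y_{\reg}$. The result of \cite{W} holds for weak solutions, so $u$ is smooth there.
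\end{proof}

\section{Existence of K\"ahler-Ricci solitons}

The group $G$ acts on $\Hilb\times\mathbb{P}(\mathrm{End}\,\mathbb{C}^{N+1})$ by
$$
g\cdot(Z,[B])=(gZ,[Bg^{-1}]).
$$
Both this space and $\Hilb$ embed equivariantly in projectivized representations of $G$. For a limit $(Y,A,\lambda)$ as in Theorem \ref{limit}, we define two points:
\begin{equation}\label{xy}
\begin{aligned}
x&=(M_0,[I]),& y&=(Y,[A])&&\text{if }\lambda<1,\\
x&=M_0,& y&=Y&&\text{if }\lambda=1.
\end{aligned}
\end{equation}

\begin{lemma}\label{stab}
The identity component of the stabilizer $G_y$ is reductive.
\end{lemma}

\begin{proof}
By Theorem \ref{obstruction}(1), it suffices to identify the Lie algebra of $G_y$, modulo scalars, with $\mathfrak{a}$. A holomorphic vector field $w$ on $Y$ acts on $H^0(Y,K_Y^{-k})$. So it is induced by a matrix $\xi$, unique up to adding scalars, and $[w,V]=0$ if and only if $\xi$ commutes with $T$. This settles the case $\lambda=1$.

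For $\lambda<1$ we must also show that $\iota_w\omega_{\psi_A}=0$ if and only if $A\xi\in\mathbb{C}A$. As currents on $Y_{\reg}$,
$$
\iota_w\omega_{\psi_A}=\tfrac1k\sqrt{-1}\,\bar\partial h,\qquad h=\frac{\langle A\xi z,Az\rangle}{|Az|^2}\in L^1_{\mathrm{loc}} .
$$
If $A\xi=cA$, then $h=c$ and the current vanishes. Conversely, if it vanishes, then $h$ is holomorphic on $Y_{\reg}$, hence equal to a constant $c$ by normality. Then $\langle A(\xi-c)z,Az'\rangle$ vanishes for $z=z'$ in the cone over $Y$. It is holomorphic in $z$ and antiholomorphic in $z'$, so it vanishes for all $z,z'$ in this irreducible cone. The cone spans $\mathbb{C}^{N+1}$. Thus $A^*A(\xi-c)=0$, that is, $A\xi=cA$.
\end{proof}

The next lemma is the standard consequence of Luna's slice argument (cf.\ \cite{Do}). We include the proof.

\begin{lemma}\label{luna}
Let $U$ be a representation of $G$, and let $x,y\in\mathbb{P}(U)$ with $y\in\overline{Gx}$. If the identity component $H$ of $G_y$ is reductive, then there are $g\in G$ and a one-parameter subgroup $\rho$ of $H$ with $\lim_{\tau\to0}\rho(\tau)gx=y$.
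\end{lemma}

\begin{proof}
Let $y=[\hat y]$. Choose $H$-invariant splittings $\mathfrak{g}=\mathfrak{h}\oplus\mathfrak{m}$ and $U=\mathbb{C}\hat y\oplus\mathfrak{m}\hat y\oplus U'$. The slice $\Sigma=\{[\hat y+v]:v\in U'\}$ is a linear representation of $H$ with origin $y$. The points $p\in\Sigma$ at which $T_p\mathbb{P}(U)=\mathfrak{m}p\oplus T_p\Sigma$ form an $H$-invariant Zariski open neighborhood $\Sigma^\circ$ of $y$.

The map $G\times\Sigma^\circ\to\mathbb{P}(U)$ is a submersion, so $y$ lies in the closure of $Z=Gx\cap\Sigma^\circ$. This intersection is transverse, and $T_pZ=\mathfrak{g}p\cap T_p\Sigma=\mathfrak{h}p$. Hence the $H$-orbits in $Z$ are open, and they are its finitely many components. One of them, say $Hgx$, has the origin $y$ in its closure. The Hilbert-Mumford criterion gives $\rho$.
\end{proof}

\begin{lemma}\label{slope}
Let $x,y$ be as in (\ref{xy}), and suppose that $\rho(\tau)gx\to y$ as $\tau\to0$, for some $g\in G$ and some one-parameter subgroup $\rho(\tau)=\tau^\xi$ of $G$. Then $\rho$ is a special degeneration of $gM_0\cong M_0$. If $\lambda=1$, then $\Fut_V(\rho)=0$. If $\lambda<1$ and $A$ is not invertible, then $\Fut_V(\rho)<0$.
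\end{lemma}

\begin{proof}
The first claim holds because $Y$ is $\mathbb{Q}$-Fano. Let $\phi$, $h_\xi$ and $c_\xi$ be as in (\ref{fut}). Let $\xi_{\max}$ be the largest eigenvalue of $\xi$, and put $b=\xi_{\max}/k+c_\xi$.

For $s\in\mathbb{R}$, let $\gamma_s=\rho(e^{s/2})$, an automorphism of $Y$ preserving $V$, and put $e^{-\phi_s}=\gamma_s^*e^{-\phi}$. The map $\gamma_s$ acts on the sections $z$ of $K_Y^{-k}$ by $e^{s(\xi+kc)/2}$ for some real constant $c$. Differentiating the constant function $\int_Ye^{-\phi_s}$ at $s=0$ shows that $c=c_\xi$. Hence $\dot\phi_s=\gamma_s^*h_\xi$, and
$$
\frac{d}{ds}E_V(\phi_s)=\Fut_V(\rho).
$$

If $\lambda<1$, then $[A]=\lim_{\tau\to0}[g^{-1}\tau^{-\xi}]=[g^{-1}P]$, where $P$ is the projection onto the $\xi_{\max}$-eigenspace. So $A\xi=\xi_{\max}A$, which gives $\gamma_s^*\psi_A=\psi_A+bs$. Changing variables by $\gamma_s$ in the integral defining $F$, we find in both cases
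$$
F(\phi_s)=F(\phi)-s\big(\lambda\Fut_V(\rho)+(1-\lambda)b\big).
$$
By Theorems \ref{limit} and \ref{obstruction}(2), this is bounded below for $s\in\mathbb{R}$. Therefore
$$
\lambda\Fut_V(\rho)=-(1-\lambda)b .
$$

This proves the claim for $\lambda=1$. If $\lambda<1$ and $A$ is not invertible, then $P\neq I$. So $h_\xi\leq b$, with equality only on a proper linear subspace, which does not contain $Y$. Since $\int_Yh_\xi e^{-\phi}=0$, we get $b>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a distance $d$ inducing the analytic topology of $\Hilb$, and let $i>R_0$ be a large integer. The set $\{g\in G:\kappa(g)\leq i\}$ is compact modulo scalars, and $M_t\to M_0$ in $\Hilb$. So there is $t_i\in\Delta^*$ such that
\begin{equation}\label{close}
d(gM_{t_i},gM_0)<1/i\qquad\text{for all }g\in G\text{ with }\kappa(g)\leq i .
\end{equation}

The continuous function $\lambda\mapsto\kappa(g_{t_i,\lambda})$ on $[\ul,\lambda_{t_i})$ starts below $i$, by Lemma \ref{kappa}(1). If it takes the value $i$, let $\lambda_i$ be the first time it does so. Otherwise $\lambda_{t_i}=1$ by Lemma \ref{kappa}(2), and we put $\lambda_i=1-1/i$. In both cases $g_i=g_{t_i,\lambda_i}$ satisfies $\kappa(g_i)\leq i$.

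Pass to a limit $(Y,A,\lambda)$ as in Theorem \ref{limit}. By (\ref{close}), $g_iM_0\to Y$. Hence $g_ix\to y$, for $x$ and $y$ as in (\ref{xy}). Lemmas \ref{stab} and \ref{luna} give $g$ and $\rho$ with $\rho(\tau)gx\to y$.

Suppose that $\lambda<1$. Then $\kappa(g_i)=i$ for all large $i$ in the subsequence. The smallest singular value of $A_i$ is then $1/i$, so $A$ is not invertible. Lemma \ref{slope} gives $\Fut_V(\rho)<0$, contradicting K-stability.

Hence $\lambda=1$. Then $(Y,V)$ has a K\"ahler-Ricci soliton by Theorem \ref{limit}, and $\Fut_V(\rho)=0$ by Lemma \ref{slope}. K-stability gives $(Y,V)\cong(M_0,V_0)$, which proves the theorem.
\end{proof}

\end{document}
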